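\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{A Sporadic Self-Dual Vertex Operator Superalgebra\\ of Central Charge $101\frac12$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a self-dual vertex operator superalgebra of central charge $101\frac12$ without vectors of weight $\frac12$ or $1$. It arises by subtracting $248$ free fermions from thirty copies of the $E_8$ lattice vertex operator algebra. Its weight $\frac32$ space is the space of $2$-cocycles on thirty points. Its automorphisms act there as $S_{30}\times\Z_2$, and its $N=1$ structures are the cyclic orders of the points. It contains no Ising vector. We deduce that it is not an orbifold of a lattice or free fermion theory by a nilpotent group, and that no chain of $\Z_2$-orbifolds joins it to such a theory, even after stabilization.
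\end{abstract}

\section{Introduction}

The genus of the Moonshine module consists of the self-dual vertex operator algebras of central charge $24$. H\"ohn \cite{Ho17} described the $71$ cases of Schellekens' list in terms of the Niemeier lattices and proposed a uniform construction from the Leech lattice. M\"oller and Scheithauer \cite{MS} obtained the $70$ cases with non-zero weight one space as cyclic orbifolds of the Leech lattice vertex operator algebra. Dong, Jiang, Jing and Ren \cite{DJJR} have recently proved that the Moonshine module, itself such an orbifold \cite{FLM}, is the only remaining case. Self-dual vertex operator superalgebras up to central charge $24$ were studied by H\"ohn and M\"oller \cite{HM}.

At the end of \cite{Ho17}, H\"ohn points out that it is not understood why lattices should account for the whole genus. One would like to know whether they continue to do so for larger central charges. M\"oller and Rayhaun \cite{MR} conjecture a weak form of this: vertex operator algebras with the same central charge and Witt equivalent module categories should be joined by a chain of conformal inclusions. The conjecture is hard to test, because examples are usually produced from lattices and free fermions by orbifolding in the first place.

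In this paper we construct an example of a different origin and determine its structure in low weights. The affine algebra of type $E_8$ and level $30$ lies diagonally in thirty copies of $V_{E_8}$. It also lies conformally in the algebra of $248$ free fermions. The formal difference of these two self-dual theories is again self-dual. It turns out to contain $29$ free fermions, and we study what is left when they are removed.

Let $F^m$ denote the algebra of $m$ free fermions. We prove three theorems.

\begin{thm}\label{A}
There is a self-dual vertex operator superalgebra $Y$ of central charge $c=101\frac12$ with character
$$q^{-c/24}\bigl(1+406\,q^{3/2}+4060\,q^2+\cdots\bigr)$$
such that $Y\otimes F^{277}$ and $V_{E_8}^{\otimes 30}$ have a common strongly rational conformal subalgebra.
\end{thm}

The dimensions are $\binom{29}{2}$ and $\binom{30}{3}$, and this has a simple explanation. By a \emph{$2$-cocycle} we mean an alternating function $x_{ijk}$ on triples from $\{1,\dots,30\}$ with $x_{ijk}-x_{ijl}+x_{ikl}-x_{jkl}=0$.

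\begin{thm}\label{B}
The space $Y_{3/2}$ can be identified with the space of $2$-cocycles, and $Y_2$ has a basis $u_{ijk}$ indexed by the unordered triples, in such a way that
$$x_{(0)}y=\sum_{i<j<k}x_{ijk}\,y_{ijk}\,u_{ijk},\qquad \omega=\frac{7}{30}\sum_{i<j<k}u_{ijk}.$$
The image of $\Aut(Y)$ in $GL(Y_{3/2})$ is $S_{30}\times\{\pm1\}$. There are exactly $29!$ superconformal vectors of type $N=1$ in $Y$, one for each cyclic order of the thirty points.
\end{thm}

We call $V_L\otimes F^m$, with $L$ a positive definite unimodular lattice, a \emph{free theory}. Two self-dual algebras $X$ and $X'$ are \emph{neighbors} if $X^g\cong X'^{\,g'}$ for automorphisms $g$, $g'$ of order at most two. This extends Kneser's notion for lattices.

\begin{thm}\label{C}
\begin{enumerate}
\item[(a)] $Y$ contains no Ising vector.
\item[(b)] $Y$ contains no conformal subalgebra $X^G$ with $X$ a free theory and $G$ a finite nilpotent group of automorphisms.
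\item[(c)] For no free theory $X$ is $Y\otimes X$ joined to a free theory by a chain of neighbors.
\item[(d)] There is a self-dual vertex operator algebra of central charge $104$ with affine Kac--Moody structure $B_{2,1}$ which is a neighbor of $Y\otimes F^5$. It is therefore not joined to a lattice vertex operator algebra by a chain of neighbors.
\end{enumerate}
\end{thm}

These results do not answer the general question. We know no construction of $Y$ from a free theory by any sequence of orbifolds, but we do not prove that none exists. What we obtain is an explicit candidate, for which the constructions in (b) and (c) are excluded.

The subtraction is an instance of Xu's mirror extensions \cite{Xu}, which were carried over to vertex operator algebras by Lin \cite{Lin}. In physics it should describe the infrared limit of a two-dimensional chiral gauge theory; compare \cite{DGY}. The Ising vectors we use in $V_{E_8}^{\otimes30}$ are those of type $3C$ considered by Griess and Lam \cite{GL}. Our passage from them to vectors of central charge $\frac7{10}$ follows H\"ohn, Lam and Yamauchi \cite{HLY}. Products of vectors of half-integral weight were studied by Yamauchi \cite{Ya}. We have not found $Y$, or the structure in Theorem~\ref{B}, in the literature.

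Section~\ref{prelim} collects the results we quote and an identity for vectors of weight $\frac32$. In Section~\ref{construction} we construct $Y$ and bound its low weight spaces. Section~\ref{triangles} determines these spaces and completes the proofs of Theorems~\ref{A} and~\ref{B}. Theorem~\ref{C} is proved in Section~\ref{orbifolds}. Section~\ref{discussion} lists some questions that remain.

\section{Vertex operator superalgebras}\label{prelim}

\subsection{Self-dual algebras and mirror extensions}

Our vertex operator superalgebras $X$ are graded by $\frac12\Z_{\ge0}$, with $X_0=\C\one$ and with odd part the sum of the spaces of non-integral weight. The modes of $a\in X$ are written $a_{(n)}$. We call $X$ \emph{self-dual} if it is simple, rational and $C_2$-cofinite, and is its only irreducible module up to parity. For a quadratic space $R$, let $F(R)$ be the algebra of free fermions on $R$. It is self-dual of central charge $\frac12\dim R$.

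\begin{thm}[\cite{GS,Ho95,HM}]\label{split}
Let $X$ be self-dual. Then $X=F(X_{1/2})\otimes\overline X$, where $\overline X$ is self-dual and $\overline X_{1/2}=0$. If the central charge is divisible by $8$ and the odd part is non-zero, then the even part of $X$, together with one half of the canonically twisted module, forms a self-dual vertex operator algebra.
\end{thm}

\begin{thm}[\cite{KM,Lin,CKM2}, and \cite{HKL,CKL,CKM1}]\label{mirror}
Let $A$ and $M$ be strongly rational subalgebras of a self-dual vertex operator algebra $\E$. Assume that each is the commutant of the other and that $A\otimes M$ is conformally embedded. Then
$$\E=\bigoplus_\lambda L(\lambda)\otimes M(\lambda),$$
where $L(\lambda)$ and $M(\lambda)$ run once through the irreducible modules of $A$ and $M$. The assignment $L(\lambda)'\mapsto M(\lambda)$ extends to a braid-reversing tensor equivalence.

Let $F=\bigoplus m_\lambda L(\lambda)'$ be a self-dual superalgebra extending $A$, and suppose that $V=\bigoplus m_\lambda M(\lambda)$ has no negative weights and $\dim V_0=1$. Then $V$ is a self-dual superalgebra extending $M$. The equivalence also matches the modules of the even parts of $F$ and $V$.
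\end{thm}

The second part holds because extensions are the supercommutative algebras in the module category whose twist is the parity, and their modules are the local modules. A braid-reversing equivalence preserves both notions.

\subsection{Ising vectors}

An \emph{Ising vector} is a vector $e\in X_2$ which is the conformal vector of a subalgebra isomorphic to $L(\frac12,0)$. We use the following facts \cite{DMZ,Mi}.

The space $X$ is a direct sum of modules $L(\frac12,h)$ with $h\in\{0,\frac12,\frac1{16}\}$. The map $\tau_e$ which is $-1$ on the summands with $h=\frac1{16}$, and $1$ on the others, is an automorphism of $X$. The map $\sigma_e$ which is $-1$ on the summands with $h=\frac12$, and $1$ on those with $h=0$, is an automorphism of $X^{\tau_e}$.

If $X_1=0$, the product $u_{(1)}v$ on $X_2$ is commutative, and the form $(u,v)\one=u_{(3)}v$ is invariant. In this case $e_{(1)}$ is semisimple on $X_2$, with eigenvalues among $2$, $0$, $\frac12$, $\frac1{16}$, and the eigenspace for $2$ is $\C e$. Moreover $(e,e)=(e,\omega)=\frac14$.

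\subsection{Vectors of weight $\frac32$}

Assume $X_{1/2}=X_1=0$. For $x$, $y\in X_{3/2}$ put
$$\langle x,y\rangle\one=x_{(2)}y,\qquad x\cdot y=x_{(0)}y\in X_2 .$$
Both are symmetric in $x$ and $y$ by skew symmetry.

\begin{lem}\label{quartic}
For $u\in X_2$ one has $(u,x\cdot y)=\langle u_{(1)}x,y\rangle$. The form
$$Q(x,y,z,w)=(x\cdot y,\,z\cdot w)$$
is symmetric in all four arguments.
\end{lem}

\begin{proof}
Skew symmetry gives $x_{(1)}u=u_{(1)}x$. Since $u_{(3)}y$, $u_{(2)}y$ and $x_{(1)}y$ vanish, the commutator formula gives
$$u_{(3)}x_{(0)}y=-(x_{(0)}u)_{(3)}y,\qquad
0=[x_{(1)},u_{(2)}]y=(x_{(0)}u)_{(3)}y+(x_{(1)}u)_{(2)}y .$$
This proves the first assertion.

Next apply $x_{(0)}y_{(1)}+y_{(1)}x_{(0)}=(x\cdot y)_{(1)}$ to $z$. The result is $(x\cdot z)_{(1)}y=(x\cdot y)_{(1)}z$. Hence $Q(x,y,z,w)=\langle(x\cdot y)_{(1)}z,w\rangle$ is symmetric in $x$, $y$, $z$. It is also symmetric in $z$ and $w$.
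\end{proof}

\section{The construction}\label{construction}

\subsection{The coset and its extension}

Let $\g$ be the Lie algebra of type $E_8$. Roots have norm $2$, the highest root is $\theta$, and the Weyl vector $\rho$ satisfies $(\rho,\theta)=29$ and $(\rho,\rho)=620$. Put $\E=V_{E_8}^{\otimes30}$. The diagonal currents generate the simple affine algebra $A$ of level $30$, which has central charge $124$. Its irreducible modules $L(\lambda)$ are self-contragredient, of conformal weight
$$h_\lambda=\frac{(\lambda,\lambda+2\rho)}{120}.$$
Let $M$ be the commutant of $A$ in $\E$. It has central charge $116$.

\begin{lem}
The pair $A$, $M$ satisfies the hypotheses of Theorem~\ref{mirror}.
\end{lem}

\begin{proof}
Let $C_k$ be the commutant of $L_\g(k+1)$ in $L_\g(k)\otimes L_\g(1)$. By \cite{ACL,Ar}, it is a strongly rational $W$-algebra of the unitary discrete series, and its commutant is again $L_\g(k+1)$. The algebra $M$ contains $C_1\otimes\cdots\otimes C_{29}$ conformally. By induction on $k$, the commutant of this product in $\E$ is $A$, and so the commutant of $M$ is $A$. As a commutant in a unitary algebra, $M$ is simple and of CFT type. It is therefore strongly rational by \cite[Theorem 3.5]{HKL}; see also \cite{Mc}.
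\end{proof}

The adjoint action embeds $A$ conformally into $F(\g)\cong F^{248}$ \cite{GNO}. Write $F(\g)=\bigoplus m_\lambda L(\lambda)$ and define
$$V=\bigoplus_\lambda m_\lambda M(\lambda).$$

\subsection{The low weights}

Let $P_m\subset\E_m$ be the $\g$-module of vectors killed by the positive modes of $A$. The weight $m-h_\lambda$ space of $M(\lambda)$ is the multiplicity space of the $\g$-module of highest weight $\lambda$ in $P_m$. Let $E\subset\C^{30}$ be the $29$-dimensional space of vectors with coordinate sum zero. Then $\E_1=\g\otimes\C^{30}$ and $P_1=\g\otimes E$.

We need two estimates. First, $\E_m$ is spanned by products of at most $m$ current modes. A weight $\lambda$ occurring in $\E_m$ is thus a sum of at most $m$ roots, and so
\begin{equation}\label{casimir}
(\lambda,\lambda+2\rho)\le 2m^2+58m .
\end{equation}
Second, if $\lambda$ has level $30$ then $\lambda/30$ lies in the fundamental alcove. The $E_8$ lattice has covering radius $1$, so $|\lambda|\le30$. Since $|\rho|<25$, we get
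\begin{equation}\label{twenty}
h_\lambda\le20 .
\end{equation}

Number the nodes of the Dynkin diagram starting from the end of the long arm. Let $\lambda_1=\theta$, $\lambda_2$, $\lambda_3$, $\lambda_4$ be the first four fundamental weights, and put $\lambda_0=0$. In the grading of $\g$ defined by node $j\le4$, the top component $\mathfrak a_j$ has degree $j+1$ and dimension $j$. It is the natural module for the $\mathfrak{sl}_j$ of the preceding nodes, and the sum of its roots is $\lambda_j$. It is the only abelian ideal of dimension $j$ in the Borel subalgebra.

\begin{lem}\label{primaries}
Suppose $m_\lambda\ne0$ and $h_\lambda=j/2$ with $j\le4$. Then $\lambda=\lambda_j$ and $m_\lambda=1$.
\end{lem}

\begin{proof}
The top of $L(\lambda)$ lies in $F(\g)_{j/2}$ and has Casimir eigenvalue $60j$. The monomials with fewer than $j$ fermions have at most $j-2$ fermions. Their weights are sums of at most $j-2$ roots, so as in \eqref{casimir} they give smaller eigenvalues. The top therefore lies in $\Lambda^j\g$. By Kostant's theorem \cite{Ko}, the eigenspace for $60j$ in $\Lambda^j\g$ is multiplicity free, and its highest weights are the root sums of the $j$-dimensional abelian ideals.
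\end{proof}

\begin{prop}\label{bounds}
The space $V$ has no negative weights, $\dim V_0=1$, and $V_{1/2}=E$. Furthermore
$$\dim V_1\le\binom{29}{2},\qquad \dim V_{3/2}\le435+\binom{29}{3},\qquad \dim V_2\le16675+\binom{29}{4}.$$
\end{prop}

\begin{proof}
Suppose that $m_\lambda\neq0$, that $h_\lambda=j/2$, and that $\lambda$ occurs in $P_m$ with $m-j/2\le2$. Then $m\le22$ by \eqref{twenty}. By \eqref{casimir},
$$60(2m-4)\le60j\le2m^2+58m,$$
so $m^2-31m+120\ge0$. This fails for $5\le m\le26$. Hence $m\le4$, and \eqref{casimir} now gives $j\le m$. By Lemma~\ref{primaries} we have $\lambda=\lambda_j$. The possible pairs $(j,m)$ are those of Table~\ref{low}. It remains to verify its last row.

\begin{table}[ht]
\caption{Contributions to $V$ up to weight $2$}\label{low}
\small
$$\begin{array}{l|ccccccccc}
(j,m)&(0,0)&(1,1)&(0,1)&(2,2)&(1,2)&(3,3)&(0,2)&(2,3)&(4,4)\\ \hline
\text{weight}&0&\frac12&1&1&\frac32&\frac32&2&2&2\\[2pt]
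\text{mult. in }P_m&1&29&0&406&435&\le\binom{29}{3}&435&16240&\le\binom{29}{4}
\end{array}$$
\end{table}

We denote $\g$-modules by their dimensions, so that $\lambda_1$ and $\lambda_2$ give $248$ and $30380$. We use the following standard decompositions (see \cite{MP}). In weights $1$, $2$, $3$, the algebra $V_{E_8}$ is
$$248,\qquad 1+248+3875,\qquad 1+2\cdot248+3875+30380.$$
Also $\Sym^2 248=1+3875+27000$ and $\Lambda^2 248=248+30380$. The module $30380$ occurs exactly once in $\Sym^3 248$, and exactly once in $248\otimes R$ for each of $R=248$, $3875$, $27000$, $30380$. To the depth needed here the $L(\lambda)$ agree with the induced modules, because their first singular vector has depth $31-(\lambda,\theta)$.

We have $\E_2=30\,(1+248+3875)+435\,(248\otimes248)$. Removing the descendants of $P_0$ and $P_1$ leaves
$$P_2=435\,(1+248+3875)+405\cdot27000+406\cdot30380 .$$
The multiplicity of $30380$ in $\E_3$ is $30+2\cdot870+4\cdot4060=18010$, where the terms come from one, two and three excited tensor factors. The descendants of $P_2$, $P_1$ and $P_0$ account for $435+435+405+406=1681$, for $3\cdot29=87$ and for $2$ of these. This leaves $16240$.

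Finally let $j=m\in\{3,4\}$. Order the current modes so that the diagonal ones stand on the left. This shows that $P_j$ is a subquotient of the degree $j$ part of $\Sym(\g\otimes E\otimes t^{-1}\C[t^{-1}])$. A vector of weight $\lambda_j$ in this part has degree $j(j+1)$ for node $j$, so it lies in $\Sym^j(\mathfrak a_j\otimes E)$. If it is a highest weight vector, it is invariant under $\mathfrak{sl}_j$, and so it lies in $\Lambda^j\mathfrak a_j\otimes\Lambda^jE$.
\end{proof}

By Theorem~\ref{mirror}, $V$ is a self-dual vertex operator superalgebra of central charge $116$. We define $Y$ by Theorem~\ref{split}:
$$V=F(E)\otimes Y .$$
It is self-dual of central charge $116-\frac{29}2=101\frac12$. The algebra $M\otimes A$ is conformally embedded both in $\E$ and in $V\otimes F(\g)\cong Y\otimes F^{277}$.

The dimensions of $F(E)$ in weights $\frac12$, $1$, $\frac32$, $2$ are
$$29,\qquad\binom{29}2,\qquad\binom{29}3+29,\qquad\binom{29}4+841.$$
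Proposition~\ref{bounds} therefore gives
\begin{equation}\label{upper}
Y_{1/2}=Y_1=0,\qquad\dim Y_{3/2}\le406,\qquad 29\dim Y_{3/2}+\dim Y_2\le15834 .
\end{equation}

\section{The algebra of triangles}\label{triangles}

\subsection{Supercurrents attached to edges}

For $i\ne j$, let $e_{ij}\in M$ be the conformal vector of the commutant of the diagonal $L_\g(2)$ in the tensor factors $i$ and $j$ of $\E$. It has central charge $16-\frac{31}2=\frac12$, so by unitarity it is an Ising vector. On $\E_1=\g\otimes\C^{30}$, the mode $(e_{ij})_{(1)}$ has eigenvalue $1-\frac{30}{32}=\frac1{16}$ on $\g\otimes(\varepsilon_i-\varepsilon_j)$, and it vanishes on the orthogonal complement.

Hence $\tau_{e_{ij}}$ acts on $\E$ as the transposition $(i\,j)$. These involutions thus define an action of $S_{30}$ on each $M(\lambda)$, and an action by automorphisms on $V$. It is the natural action on $V_{1/2}=E$, and it preserves $Y$.

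Let $\omega_i$ be the conformal vector of the $i$-th factor, and let $\Omega_{ij}=\sum_a(J^a_i)_{(-1)}J^a_j$ for an orthonormal basis $J^a$ of $\g$. The Sugawara formula gives
$$e_{ij}=\tfrac1{32}(\omega_i+\omega_j-\Omega_{ij}),\qquad
\omega_M=\tfrac1{60}\Bigl(29\sum_i\omega_i-\sum_{i<j}\Omega_{ij}\Bigr).$$
Therefore
\begin{equation}\label{sum}
\sum_{i<j}e_{ij}=\tfrac{15}{8}\,\omega_V .
\end{equation}

We scale the identification $V_{1/2}=E$ so that $\psi_{ij}=(\varepsilon_i-\varepsilon_j)/\sqrt2$ satisfies $(\psi_{ij})_{(0)}\psi_{ij}=\one$. Fix an edge $ij$ and abbreviate $e=e_{ij}$ and $\psi=\psi_{ij}$. Let $T=\frac12\psi_{(-2)}\psi$ be the conformal vector of $F(\C\psi)$.

A fermion orthogonal to $\psi$ is a highest weight vector of weight $0$ for $e$, so it commutes with $e$. Thus $e\in F(\C\psi)\otimes Y$. Since $e_{(1)}\psi=\frac1{16}\psi$, we can write
\begin{equation}\label{edecomp}
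e=\tfrac18\,T+\psi\otimes H+t,\qquad H\in Y_{3/2},\quad t\in Y_2 .
\end{equation}

\begin{lem}\label{edge}
Put $G=8H/\sqrt{-7}$. Then
$$\langle G,G\rangle=1,\qquad G\cdot G=\tfrac{48}{7}\,t,\qquad t_{(1)}G=\tfrac{15}{16}\,G .$$
\end{lem}

\begin{proof}
The algebra $F(\C\psi)\otimes Y$ has no vectors of weight one. Let $R=e_{(1)}$, acting on its weight two space, and put $w=\psi\otimes H$. Then
$$RT=T_{(1)}e=\tfrac14T+\tfrac12w,\qquad (T,e)=\tfrac1{32}.$$
So the component of $T$ in $\C e$ is $\frac18e$. As $\tau_e\psi=-\psi$, the vector $T$ is fixed by $\tau_e$ and has no component of eigenvalue $\frac1{16}$. It follows that $R(R-\frac12)T=\frac38e$. Solving for $Rw$, we find
$$Rw=\tfrac7{32}\,T+w+\tfrac34\,t .$$

On the other hand $Y(\psi,z)\psi=z^{-1}\one+2zT+\cdots$. With the sign rule for the tensor product, \eqref{edecomp} gives
$$Rw=\tfrac1{16}\,w-H\cdot H-2\langle H,H\rangle\,T+\psi\otimes t_{(1)}H .$$
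Comparing components, we get $\langle H,H\rangle=-\frac7{64}$, $H\cdot H=-\frac34t$ and $t_{(1)}H=\frac{15}{16}H$.
\end{proof}

We now write $G_{ij}$ and $t_{ij}$. We have $G_{ji}=-G_{ij}$, and $S_{30}$ acts by permuting the indices. The components of \eqref{sum} in $E\otimes Y_{3/2}$ and in $Y_2$ give
\begin{equation}\label{relations}
\sum_{j\ne i}G_{ij}=0\quad\text{for all }i,\qquad\sum_{i<j}t_{ij}=\tfrac{15}8\,\omega ,
\end{equation}
where $\omega$ is the conformal vector of $Y$. The span of the $G_{ij}$ is therefore a non-zero quotient of the irreducible $S_{30}$-module $\Lambda^2E$, which has dimension $406$. By \eqref{upper},
\begin{equation}\label{dims}
Y_{3/2}\cong\Lambda^2E,\qquad\dim Y_2\le15834-29\cdot406=4060 .
\end{equation}

For $x=\sum_{i<j}x_{ij}G_{ij}$, with $x_{ji}=-x_{ij}$, put
$$\ell_{ijk}(x)=x_{ij}+x_{jk}+x_{ki}.$$
This is compatible with \eqref{relations}, and it identifies $Y_{3/2}$ with the space of $2$-cocycles. Below, $s$ runs over the $4060$ unordered triples. The sign of $\ell_s$ depends on an orientation of $s$, but it will not matter. An invariant form on $\Lambda^2E$ is unique up to a scalar, and each edge lies in $28$ triples. Hence
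\begin{equation}\label{form}
\langle x,y\rangle=\frac1{28}\sum_s\ell_s(x)\,\ell_s(y).
\end{equation}

\begin{lem}\label{spectrum}
For all $x\in Y_{3/2}$,
$$Q(G_{ij},G_{ij},x,x)=\frac{45}{196}\sum_{k\ne i,j}\ell_{ijk}(x)^2 .$$
\end{lem}

\begin{proof}
By Lemmas~\ref{quartic} and~\ref{edge}, the left side is $\frac{48}7\langle t_{(1)}x,x\rangle$ with $t=t_{ij}$. We first determine the operator $t_{(1)}$. It is self-adjoint, so it preserves the orthogonal complement $G_{ij}^\perp$. For $y$ in this complement, \eqref{edecomp} shows that $e_{(2)}y=0$ and $e_{(1)}y=t_{(1)}y$. Thus $t_{(1)}$ is semisimple on $G_{ij}^\perp$, with eigenvalues among $0$, $\frac12$, $\frac1{16}$.

The $(-1)$-eigenspace of $(i\,j)$ on $\Lambda^2E$ has dimension $28$ and contains $G_{ij}$. So the eigenvalue $\frac1{16}$ has multiplicity $27$. By \eqref{relations}, the trace of $t_{(1)}$ on $Y_{3/2}$ is
$$\frac{15}8\cdot\frac32\cdot\frac{406}{435}=\frac{21}8=\frac{15}{16}+\frac{27}{16}.$$
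Hence the eigenvalue $\frac12$ does not occur.

Both sides of the asserted identity therefore depend only on the component of $x$ in the $(-1)$-eigenspace of $(i\,j)$. Both are invariant under the group $S_{28}$ fixing $i$ and $j$. Under this group the eigenspace is the sum of $\C G_{ij}$ and an irreducible module of dimension $27$. It suffices to test one non-isotropic vector in each summand.

For $x=G_{ij}$, both sides equal $\frac{45}7$. For $x=G_{ik}-G_{jk}-G_{il}+G_{jl}$, equation \eqref{form} gives $\langle x,x\rangle=\frac{30}7$. The left side is $\frac{48}7\cdot\frac1{16}\cdot\frac{30}7=\frac{90}{49}$, and the right side is $\frac{45}{196}\cdot8=\frac{90}{49}$.
\end{proof}

\subsection{The quartic form}

\begin{prop}\label{waring}
One has
$$Q(x,y,z,w)=\frac{45}{196}\sum_s\ell_s(x)\,\ell_s(y)\,\ell_s(z)\,\ell_s(w).$$
\end{prop}

\begin{proof}
Let $D$ be the difference of the two sides. It is an $S_{30}$-invariant symmetric $4$-linear form. We evaluate it on four of the vectors $G_{ij}$. If two of the edges coincide, it vanishes by Lemma~\ref{spectrum}.

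Suppose two of the edges, say $ij$ and $kl$, are disjoint. No triple contains both. By \eqref{edecomp}, $G_{ij}$ lies in the subalgebra generated by $\psi_{ij}$ and $e_{ij}$. This subalgebra supercommutes with the one generated by $\psi_{kl}$ and $e_{kl}$. So $G_{ij}\cdot G_{kl}=0$, and $D$ vanishes again.

Four distinct edges which meet pairwise have a common vertex. It remains to consider $d=D(G_{12},G_{13},G_{14},G_{1m})$ with $m\ge5$, which is independent of $m$. Summing over all $m\ne1$ and using \eqref{relations}, we get $26d=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A} and of the formulas in Theorem~\ref{B}]
Define $\mu:\Sym^2Y_{3/2}\to Y_2$ and $\nu:\Sym^2Y_{3/2}\to\C^{4060}$ by
$$\mu(xy)=x\cdot y,\qquad\nu(xy)=\bigl(\ell_s(x)\ell_s(y)\bigr)_s .$$
The vector $\nu(G_{ij}G_{ik})$ is minus the basis vector of the triple $\{i,j,k\}$. So $\nu$ is surjective, and the quadratic forms $\ell_s^2$ are linearly independent.

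By Proposition~\ref{waring}, the pullback of the form on $Y_2$ along $\mu$ has rank $4060$ and radical $\ker\nu$. Together with \eqref{dims}, this shows that $\dim Y_2=4060$, that $\mu$ is surjective, and that $\ker\mu=\ker\nu$. Theorem~\ref{A} is now proved.

It also follows that $Y_2$ has an orthogonal basis $u_s$ with
$$x\cdot y=\sum_s\ell_s(x)\ell_s(y)\,u_s,\qquad(u_s,u_s)=\tfrac{45}{196}.$$
By Lemma~\ref{quartic} we have $(\omega,x\cdot y)=\frac32\langle x,y\rangle$. With \eqref{form} this gives $(\omega,u_s)=\frac3{56}$, that is, $\omega=\frac7{30}\sum_su_s$.
\end{proof}

\begin{rem}
The last formula gives $(\omega,\omega)=\frac{49}{900}\cdot\frac{45}{196}\cdot4060=\frac{203}4$. This is half the central charge, as it must be, and provides a check on the constants.
\end{rem}

\subsection{Automorphisms and superconformal vectors}

\begin{prop}\label{aut}
The group of linear maps of $Y_{3/2}$ preserving both $\langle\,,\rangle$ and $Q$ is $S_{30}\times\{\pm1\}$.
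\end{prop}

\begin{proof}
Let $g$ be such a map. Since $\nu$ is surjective, the forms $Q(x,y,\cdot,\cdot)$ span the same space as the $\ell_s^2$. So $g$ preserves this space.

Suppose $\ell\ne0$ is a linear form whose square lies in this space. Then $\ell(G_{ij})\ell(G_{kl})=0$ for disjoint edges. The edges on which $\ell$ is non-zero thus meet pairwise. By \eqref{relations}, no vertex lies on exactly one of them. They therefore form a triangle $s$, and \eqref{relations} shows that $\ell$ is a multiple of $\ell_s$.

It follows that $\ell_s\circ g=c_s\ell_{\pi(s)}$ for a permutation $\pi$ of the triples. Equation \eqref{form} and the independence of the $\ell_s^2$ give $c_s=\pm1$.

In a linear relation among the $\ell_s$, each edge that occurs must occur at least twice. So a dependent set of at most four of them consists of the faces of a tetrahedron. Its relation is the cocycle identity, which is unique up to a scalar. Two triples lie in such a set exactly when they share an edge. Hence $\pi$ is an automorphism of the Johnson graph $J(30,3)$, and so it comes from $S_{30}$ \cite[Theorem 9.1.2]{BCN}.

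After composing $g$ with a permutation we may assume $\pi=1$. The cocycle identity then forces $c_s$ to be constant on each tetrahedron. Hence $c_s$ is constant and $g=\pm1$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{B}]
The group $S_{30}$ and the parity involution act on $Y$. So Proposition~\ref{aut} gives the image of $\Aut(Y)$.

A vector $x\in Y_{3/2}$ is superconformal exactly when $x\cdot x=2\omega$. Indeed, $x_{(1)}x=0$, and Lemma~\ref{quartic} with $u=\omega$ then gives $\langle x,x\rangle=\frac23c$. The condition $x\cdot x=2\omega$ says that $\ell_s(x)^2=\frac7{15}$ for all $s$. We must therefore count the $2$-cocycles $\epsilon$ with values $\pm1$.

A cocycle is determined by the arbitrary alternating function $\epsilon_{30,i,j}$, through
$$\epsilon_{ijk}=\epsilon_{30,i,j}+\epsilon_{30,j,k}+\epsilon_{30,k,i}.$$
Regard this function, with values $\pm1$, as a tournament on $29$ points. The sum equals $\pm1$ for all $i$, $j$, $k$ exactly when the tournament has no cyclic triangle, that is, when it is a linear order. There are $29!$ of these, and $\epsilon$ is the orientation function of the corresponding cyclic order of the thirty points.
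\end{proof}

\section{Ising vectors and orbifolds}\label{orbifolds}

We now prove Theorem~\ref{C}. The main point is part (a).

\begin{proof}[Proof of (a)]
By Lemma~\ref{quartic}, the trace of $u_{(1)}$ on $Y_{3/2}$ is $(u,\sum x\cdot x)$, where $x$ runs over an orthonormal basis. The vector $\sum x\cdot x$ is $S_{30}$-invariant, so it is a multiple of $\omega$. Taking $u=\omega$ determines the multiple, and we get
$$\tr_{Y_{3/2}}u_{(1)}=12\,(u,\omega).$$

Suppose $e\in Y_2$ is an Ising vector. Since $Y_{1/2}=0$, the eigenvalues of $e_{(1)}$ on $Y_{3/2}$ lie in $\{0,\frac1{16},\frac12\}$. Let $a$ and $b$ be the multiplicities of $\frac1{16}$ and $\frac12$. The trace is $3$, so
$$a+8b=48 .$$

A product of $r$ disjoint transpositions has a $(-1)$-eigenspace of dimension $r(29-r)$ on $\Lambda^2E$. Its negative has one of dimension at least $196$. So an element of order at most two in $S_{30}\times\{\pm1\}$ has a $(-1)$-eigenspace of dimension $0$, $28$, or at least $54$.

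Apply this to $\tau_e$. As $a$ is at most $48$ and divisible by $8$, we get $a=0$ and $b=6$. Now $Y_{3/2}$ lies in $Y^{\tau_e}$. So $\sigma_e$ acts on it, preserves $\langle\,,\rangle$ and $Q$, and has a $(-1)$-eigenspace of dimension $6$. This contradicts Proposition~\ref{aut}.
\end{proof}

\begin{proof}[Proof of (b)]
A free theory $X=V_L\otimes F^m$ of central charge $101\frac12$ has $m$ odd. The vectors of norm one in $L$ come in pairs, so $X_{1/2}$ is an orthogonal representation of $G$ of odd dimension. It therefore has a self-contragredient irreducible constituent of odd dimension.

The nilpotent group $G$ is the product of a $2$-group and a group of odd order. A self-contragredient irreducible representation is trivial on the second factor, so its dimension is a power of $2$. Our constituent is thus a character with values $\pm1$.

Its isotypic component is non-degenerate and contains a vector $\psi$ of norm one. The conformal vector of $F(\C\psi)$ is an Ising vector in $X^G$. This contradicts (a).
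\end{proof}

For part (c) we use an invariant. The set $\I(X)$ of Ising vectors is an affine algebraic subset of $X_2$. It is defined by the Virasoro relations and the vanishing of the singular vector of level six. With $\chi$ the Euler characteristic with compact supports, put
$$\epsilon(X)=\chi(\I(X))+2c\pmod 2,$$
where $c$ is the central charge of $X$.

\begin{lem}\label{smith}
If a finite $2$-group $P$ acts on $X$, then $\chi(\I(X))\equiv\chi(\I(X^P))\pmod2$. In particular, neighbors have the same invariant $\epsilon$.
\end{lem}

\begin{proof}
The fixed point set of $P$ on $\I(X)$ is $\I(X^P)$. Its complement is stratified by orbit type. Each stratum is a covering of even degree of its quotient, so it has even Euler characteristic.
\end{proof}

\begin{proof}[Proof of (c)]
Let $X=V_L\otimes F^m$ with $L$ of rank $n$. Since $F^2\cong V_\Z$, we may assume $m\le1$. Let $U$ be either $\C$ or $Y$. We claim that $\chi(\I(U\otimes X))\equiv m\pmod2$.

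Apply Lemma~\ref{smith} to the $2^r$-torsion subgroup of the torus $\operatorname{Hom}(L,\C^\times)$, with $r$ large. In weight two its fixed vectors are those of $U\otimes H^{\otimes n}\otimes F^m$, where $H$ is the Heisenberg algebra of rank one. We may thus replace $U\otimes X$ by this algebra.

Apply the lemma again, to the sign changes of the last $n+m$ factors and the parity involution of $U$. The fixed subalgebra has no vectors of weight one. Its weight two algebra is the direct sum of $U_2$ and the lines spanned by the conformal vectors $\omega^i$ of the other factors.

An Ising vector in it has the form $e=u+\sum a_i\omega^i$, and $e_{(1)}e=2e$ forces $a_i\in\{0,1\}$. If $a_i=1$, then $\omega^i$ is an eigenvector of $e_{(1)}$ with eigenvalue $2$, so $e=\omega^i$. This is an Ising vector only for the fermionic factor. If all $a_i$ vanish, then $e\in U_2$, which is impossible by (a). So there are exactly $m$ Ising vectors, and the claim follows.

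We conclude that
$$\epsilon(X)=m+(2n+m)\equiv0,\qquad\epsilon(Y\otimes X)=m+(203+2n+m)\equiv1 .$$
Now Lemma~\ref{smith} proves (c).
\end{proof}

\begin{proof}[Proof of (d)]
The superalgebra $X=Y\otimes F^5$ has central charge $104$. Let $Z$ be a self-dual vertex operator algebra obtained from it by Theorem~\ref{split}. Then $Z$ is a neighbor of $X$. We have $X_1=(F^5)_1=\mathfrak{so}_5$, at level one. It remains to show that the twisted module of $X$ contributes nothing in weights at most one.

The canonically twisted module of $F(\g)$ has lowest weight $\frac{248}{16}=\frac{31}2$. By Theorem~\ref{mirror}, the twisted module of $V$ is a sum of modules $M(\lambda)$ with $h_\lambda\ge\frac{31}2$. If such a $\lambda$ occurs in $P_m$, then $m\ge20$ by \eqref{casimir}. We have $m-h_\lambda\ge3$, by \eqref{casimir} if $m\le22$ and by \eqref{twenty} if $m\ge23$.

Since $V\cong X\otimes F^{24}$, the twisted module of $X$ has lowest weight at least $3-\frac{24}{16}=\frac32$. So $Z_1=\mathfrak{so}_5$. The last assertion follows from (c).
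\end{proof}

\section{Discussion}\label{discussion}

For lattices, Witt's cancellation theorem allows one to remove a common summand from a rational isometry. By Theorem~\ref{A}, $Y$ shares a conformal subalgebra with a lattice theory once $277$ free fermions have been added. The conjecture of \cite{MR}, applied to the algebra of central charge $104$ above, predicts that no such stabilization is needed if longer chains of conformal inclusions are allowed. Theorem~\ref{C} shows that such a chain cannot consist of $\Z_2$-orbifolds alone. It says nothing about chains involving groups of odd order or non-invertible symmetries, since we have no control of the invariant $\epsilon$ under these. Deciding whether any chain exists seems to us the main question about $Y$.

We have determined $\Aut(Y)$ only modulo the subgroup acting trivially on $Y_{3/2}$. That subgroup also acts trivially on $Y_2$. We expect that $Y_{3/2}$ generates $Y$, which would give $\Aut(Y)=S_{30}\times\Z_2$.

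Finally, the algebra of Theorem~\ref{B} refers only to the triangles on thirty points, and $E_8$ has disappeared from it. The Moonshine module can be recognized from the Griess algebra. One may ask whether $Y$ can be constructed from the algebra of triangles, and whether it is the only self-dual vertex operator superalgebra with this structure in weights $\frac32$ and $2$.

\end{document}
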